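# Optimal Auctions with Resale to an Outside Buyer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller auctions a good to bidders who can resell it to an outside buyer with a known, higher value. She chooses what that buyer learns about the winner. Optimal mechanisms for such aftermarkets have been found for binary values, for binary offers, or within Dworczak's (2020) class of cutoff mechanisms. We solve the unrestricted problem with a continuum of values and offers and any number of bidders. For regular priors, every equilibrium of every mechanism is weakly Pareto dominated by a cutoff mechanism in which the winner pays a public price that the outside buyer then matches. Under curvature conditions, the optimum is either an explicit auction with a random price or a mechanism with two prices.

## 1. Introduction

Many auctions are won by people who hope to sell what they have bought. Dealers buy bonds, used cars and artworks, and then bargain with customers who took no part in the original sale. What a customer offers depends on what the sale revealed about the dealer, and what the dealer bids depends on the offer he expects. A seller who sets the rules of the auction, including what is made public, therefore influences a market that she does not control.

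This paper finds her optimal mechanism. The difficulty is that a bidder's report affects both his chance of winning and the whole distribution of offers he will receive. Incentive compatibility no longer reduces to monotonicity, as it does in Myerson (1981). Moreover, each offer must be a best response to the beliefs that the mechanism creates.

Earlier work avoids this difficulty in one of three ways. Calzolari and Pavan (2006) allow two values. Dworczak (2021) allows the third party two actions. Dworczak (2020) allows general aftermarkets but restricts the seller to *cutoff mechanisms*, which disclose information only about a threshold that the winner had to beat. This leaves open what is optimal with many values and many offers, and whether the restriction to cutoffs is costly.

We answer both questions for resale to a buyer whose value is known. When the bidders' distributions are regular, the restriction costs nothing. Any equilibrium of any mechanism can be replaced by a cutoff mechanism that leaves the seller, the outside buyer and every bidder at least as well off ex ante. The bidders need not be symmetric. In the new mechanism the winner pays a publicly announced price, the outside buyer offers him that price, and truthful reporting is a dominant strategy.

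The argument combines two incentive constraints. The outside buyer offers a high price only if shading the offer would lose many sales, so many winners must have values just below that price. But if the mechanism often gives that price to such winners, bidders with slightly higher values want to imitate them. Together these constraints cap the amount of resale at each price. A posted price meets the cap, and we show how to combine different prices so that all of their caps are met at once.

With symmetric bidders, the seller's problem becomes a linear program in one measure over prices. Its solution depends on the curvature of an effective virtual value. In the convex case, the highest bidder above a reserve wins. His price is drawn from a fixed distribution, conditioned on being at least the second-highest bid. Announcing this price raises the outside buyer's offer but leaves its payoff unchanged. In the concave case, two prices suffice.

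After discussing the literature, we set out the model and two benchmarks. We then derive the main results, with uniform values as a running example. Lastly, we allow adverse selection in the resale market, and we show that cutoffs can be suboptimal if the prior is irregular or the outside buyer may be absent. Proofs are in the appendix.

### 1.1. Related Literature

#### 1.1.1. Aftermarkets with a Third Party

Calzolari and Pavan (2006) show that, with binary values and a privately informed third party, a monopolist may gain from random allocation and disclosure. Dworczak (2020) is the closest paper. He shows that, among cutoff mechanisms, no disclosure is optimal with one bidder, while disclosure can help with several. He also identifies aftermarkets in which cutoffs are without loss within a subclass of mechanisms. Dworczak (2021) solves the unrestricted problem when the third party's action is binary. Our comparison is with all Bayesian mechanisms, and the third party may offer any price.

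Bos and Pollrich (2026) study the constraints that arise when the aftermarket observes payments. Our mechanisms make payments public, so those constraints do not lower the seller's payoff here.

#### 1.1.2. Resale among Participants

In Zheng (2002) and Zhang and Wang (2013), the seller can contract with the eventual buyer. Our seller cannot. She affects that buyer only through its beliefs.

#### 1.1.3. Reduced Forms and Information Design

We use the characterization of reduced-form auctions (Border, 1991; Che, Kim and Mierendorff, 2013) and the equivalence of Bayesian and dominant-strategy implementation (Manelli and Vincent, 2010; Gershkov et al., 2013). Beliefs that leave a price setter indifferent over a range of prices come from Bergemann, Brooks and Morris (2015), whose designer observes values directly. Our treatment of convex-order constraints follows Dworczak and Martini (2019) and Kleiner, Moldovanu and Strack (2021).

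## 2. Model and preliminaries

*Bidders.* A seller has one good, and parting with it costs her $c\in[0,1)$. There are $n\ge1$ bidders. Bidder $i$ privately knows his value $\theta_i\in[0,1]$ from keeping the good. Values are independent, and $\theta_i$ has distribution $F_i$ with a continuous, positive density $f_i$. All parties are risk neutral.

*Resale.* An outside buyer, the *outsider*, has a commonly known value $v>1$ and cannot contract with the seller. After the sale, it makes the winner a take-it-or-leave-it offer $p\in[0,1]$. The winner accepts if $p\ge\theta_i$, so winning is worth $\max\{\theta_i,p\}$ to him.

*Mechanisms.* The seller commits to a game that determines payments, at most one winner, and a public signal. The outsider sees the signal and the winner's identity. A bidder who stays out gets zero, and the seller selects the equilibrium.

Fix an equilibrium. Let $\mu_i(A\mid\theta)$ be the probability that bidder $i$ wins and receives an offer in $A$ when he plays as type $\theta$. Let $t_i(\theta)$ be his expected payment. Incentive compatibility and participation require, for all $\theta,\theta'$,

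$$U_i(\theta):=\int\max\{\theta,p\}\,\mu_i(dp\mid\theta)-t_i(\theta)\ \ge\ \max\left\{\int\max\{\theta,p\}\,\mu_i(dp\mid\theta')-t_i(\theta'),\,0\right\}.\tag{IC}$$

The outsider must not gain by replacing some of its offers with another offer $y$. Thus, for all $y\in[0,1]$ and all bounded measurable $g\ge0$,

$$\iint g(p)\big[(v-p)\mathbf 1\{\theta\le p\}-(v-y)\mathbf 1\{\theta\le y\}\big]\,\mu_i(dp\mid\theta)f_i(\theta)\,d\theta\ \ge\ 0.\tag{OB}$$

In a cutoff mechanism, a bidder wins when his report exceeds a random cutoff, and the signal does not otherwise depend on his report. Hence $\mu_i(A\mid\theta)$ is nondecreasing in $\theta$ for every $A$. We use the following special case.

**Definition.** In an *announced-price mechanism*, each bidder faces a random cutoff $k$ and a random price $r\ge k$. Their joint distribution may depend on the other reports but not on his own. He wins if his report is above $k$ and loses if it is below. The winner pays $r$, the signal is $r$, and offering $r$ is a best response for the outsider when reports are truthful.

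The winner of such a mechanism earns $(\theta-r)^+$. Given the outsider's strategy, truthful reporting is therefore optimal whatever the other bidders report.

*Regularity.* We assume that $\psi_i(\theta):=\theta+F_i(\theta)/f_i(\theta)$ is nondecreasing. This is the usual condition on a seller's distribution (Myerson and Satterthwaite, 1983), and every log-concave density satisfies it. We also assume $(v-1)f_i(1)<1$, since otherwise an uninformed outsider already offers bidder $i$ the price $1$.

We drop the index $i$ when discussing one bidder. Define

$$\pi(p):=(v-p)F(p),\qquad M(p):=1+\pi'(p)=1-F(p)+(v-p)f(p).$$

Let $\underline p\in(0,1)$ be the smallest solution of $\psi(p)=v$. Since $\pi'=f\cdot(v-\psi)$, this is the lowest optimal offer under the prior. Moreover,

$$M>1\text{ on }[0,\underline p),\qquad M(\underline p)=1,\qquad M\text{ is positive and nonincreasing on }[\underline p,1].\tag{1}$$

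Monotonicity holds because $1-M(p)=F(p)\frac{\psi(p)-v}{(\psi(p)-v)+(v-p)}$.

### 2.1. Preliminary Analysis

Let $x(\theta):=\mu([0,1]\mid\theta)$ be the probability that type $\theta$ wins. Let $K(\theta):=\mu([0,\theta)\mid\theta)$ be the probability that he wins and keeps the good. The ex ante probability that the bidder wins and resells at a price in $A$ is

$$B(A):=\int\mu(A\cap[\theta,1]\mid\theta)f(\theta)\,d\theta.$$

**Lemma 1.** *There is a finite measure $\kappa$ on $[0,1)$ such that $U(\theta)=U(0)+\int(\theta-p)^+\kappa(dp)$. For all but countably many $\theta$, we have $K(\theta)=\kappa([0,\theta))$ and*

$$\int_{[\theta,1]}(z-p)^+\mu(dp\mid\theta)\le\int_{[\theta,1)}(z-p)^+\kappa(dp)\qquad\text{for all }z\in[0,1].\tag{2}$$

Thus the bidder's rent is what he would earn from a random posted price drawn from $\kappa$. Inequality (2) says that type $z$ cannot gain by imitating $\theta$ and then rejecting offers that $\theta$ would accept. Combining it with (OB) gives the key restrictions.

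**Lemma 2.** *In every equilibrium of every mechanism:*

*(a) $B(dp)\le(v-p)f(p)\,\kappa(dp)$ as measures on $[0,1)$;*

*(b) $\kappa$ and $B$ put no mass below $\underline p$;*

*(c) for every $y\in[0,1]$,*

$$(v-y)\int\big[1-F(\max\{p,y\})\big]\kappa(dp)+\int(p-y)^+B(dp)\le(v-y)\int_y^1x(\theta)f(\theta)\,d\theta.$$

Part (a) is the cap on resale described in the introduction. Part (b) says that no disclosure policy produces resale below the uninformed offer. Part (c) says that high resale prices require winners with high values.

## 3. Benchmarks

### 3.1. One posted price

Take one bidder and a price $r\in[\underline p,1]$. Define $k<r$ by $1-F(k)=M(r)$. Sell at price $r$ to the types above $k$, and disclose nothing else.

An offer $y>k$ earns the outsider $(v-y)(F(y)-F(k))$, which has derivative $M(y)-M(r)$. By (1), offering $r$ is optimal. So $M$ is the seller's demand curve once those who buy in order to resell are counted. Revenue is $rM(r)$. The bidder and the outsider earn, respectively,

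$$S(r):=\int_r^1(1-F(\theta))\,d\theta\qquad\text{and}\qquad h(r):=(v-r)^2f(r).$$

### 3.2. An auction without disclosure

Now let $n$ bidders share the distribution $F$, and give the good to the one with the highest value. The outsider faces the distribution $F^n$, which is also regular. The analogue of $M$ is

$$M_n(p):=1-F(p)^n+n(v-p)F(p)^{n-1}f(p).$$

If $M_n(1)\ge1$, the outsider offers $1$. The seller can charge $1$, which maximizes both profit and total surplus. When discussing symmetric bidders, we therefore assume $M_n(1)<1$. The outsider's offer is then some $p_n\in[\underline p,1)$. The function $M_n$ is at least $1$ below $p_n$, equals $1$ at $p_n$, and is nonincreasing above it.

#### Uniform Values

Take two bidders with uniform values, set $c=0$, and let $v\downarrow1$. Without disclosure, the offer is $2/3$. The winner can be charged the larger of $2/3$ and the second-highest value, which yields revenue $55/81$. If the seller instead announces the second-highest value $z$, the offer and the payment become $(1+z)/2$, and revenue is $54/81$. We will see that the optimum is $57/81$.

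## 4. Selling and disclosure

### 4.1. Cutoff mechanisms suffice

When bidders compete, high-value winners are scarce, and the seller needs them to support high offers. She therefore wants to support each price with as few of them as possible. For $r\in[\underline p,1]$, define

$$m_r(\theta):=\min\left\{1,\frac{h(r)}{h(\max\{\theta,\underline p\})}\right\},\qquad C_r(y):=\int_y^1M(\max\{r,t\})\,dt.$$

The function $m_r$ replaces the fixed cutoff of Section 3.1 with a random one. It leaves the outsider indifferent among all offers in $[\underline p,r]$.

**Lemma 3.** *Each $m_r$ is continuous and nondecreasing, and equals $1$ on $[r,1]$. Let $\alpha$ be a finite measure on $[\underline p,1]$. Suppose type $\theta$ wins and pays an announced price in $dr$ with probability $m_r(\theta)\alpha(dr)$. Then matching the price is a best response for the outsider. The winning probability, revenue, bidder's payoff and outsider's payoff are*

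$$\int M\,d\alpha,\qquad\int rM(r)\,\alpha(dr),\qquad\int S\,d\alpha,\qquad\int h\,d\alpha.\tag{3}$$

*For $y\ge\underline p$, the bidder wins with a value above $y$ with probability $\int C_r(y)\,\alpha(dr)/(v-y)$.*

The bounds of Lemma 2 imply that outcomes of this form improve on all others.

**Lemma 4.** *For every equilibrium and every bidder, there is a finite measure $\alpha$ on $[\underline p,1]$ such that*

$$\int M\,d\alpha=\int_0^1xf\,d\theta,\qquad\int C_r(y)\,\alpha(dr)\le(v-y)\int_y^1xf\,d\theta\quad\text{for all }y\in[\underline p,1].$$

*Moreover, three quantities are weakly higher in (3) than in the equilibrium: the revenue from this bidder, the sum of that revenue and his payoff, and the outsider's payoff from trading with him.*

**Theorem 1.** *Take any number of bidders with regular, possibly different, distributions, and any equilibrium of any mechanism. There is an announced-price mechanism in which every bidder has the same ex ante probability of winning, and in which revenue and total surplus are weakly higher. After nonnegative lump-sum rebates from the seller to the bidders, it gives the seller, the outsider and every bidder a weakly higher ex ante payoff.*

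Cutoff mechanisms therefore attain the whole Pareto frontier. The seller gains nothing by disclosing more of the winner's report, by hiding payments, or by using Bayesian rather than dominant-strategy incentives.

### 4.2. The optimal mechanism

From now on, the bidders share the distribution $F$. The seller puts weight $1-\omega$ on profit and weight $\omega\in[0,1]$ on total surplus. Her payoff from the posted price $r$ of Section 3.1 is

$$\Phi(r):=(r-c)M(r)+\omega\,[S(r)+h(r)].$$

**Theorem 2.** *The seller's highest payoff over all mechanisms is the value of the following program, where $\alpha$ ranges over finite measures on $[\underline p,1]$:*

$$\max_\alpha\int\Phi\,d\alpha\quad\text{subject to}\quad\int M\,d\alpha\le1,\qquad\int C_r(y)\,\alpha(dr)\le\int_y^1M_n(t)\,dt\ \text{ for all }y\in[\underline p,1].\tag{P}$$

*A solution exists, and every solution is implemented by an announced-price mechanism. Some solution uses at most three prices in each open interval of values of $y$ on which the last constraint is slack.*

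The constraint at $y$ binds exactly when the good goes to a bidder with a value above $y$ whenever there is one. On intervals where it binds, the mechanism therefore allocates like an ordinary auction.

**Proposition 1.** *With one bidder, posting a price that maximizes $\Phi$ on $[\underline p,1]$, with no disclosure, is optimal among all mechanisms.*

### 4.3. Two forms of the optimal auction

Let $n\ge2$, and let $f$ be log-concave and continuously differentiable. We show in the appendix that $M'<0$ on $[\underline p,1]$. On this interval, define the *effective virtual value*

$$\Psi(r):=\frac{\Phi'(r)}{M'(r)}=r-c+\omega(v-r)-\frac{M(r)-\omega(1-F(r))}{|M'(r)|}.$$

For $\omega=0$, this is marginal revenue along the demand curve $M$, net of cost, as in Bulow and Roberts (1989).

Let $r^*$ be the smallest $r\in[p_n,1]$ with $\Psi(r)\ge0$, and set $r^*=1$ if there is none. Define a reserve $k^*$ by

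$$1-F(k^*)^n=M_n(r^*).$$

Let $\alpha^*$ be the measure on $[r^*,1]$ with total mass $n$ and

$$\alpha^*([r^*,t])=\frac{M_n'(t)}{M'(t)}\qquad\text{for }r^*\le t<1.$$

The appendix verifies that this defines a measure with an atom at $1$. Finally, let $\Lambda$ be the probability distribution proportional to $h(r)\alpha^*(dr)$.

**Theorem 3.**

*(i) If $\Psi$ is convex and nondecreasing, the following auction is optimal among all mechanisms. The highest bidder wins if his bid is at least $k^*$. His price is drawn from $\Lambda$, conditioned on being at least the second-highest bid, and this price is announced.*

*(ii) If $\Psi$ is concave, some optimal announced-price mechanism uses no prices other than $1$ and a single $r<1$.*

In the auction of part (i), the offer $r^*$ remains a best response after every announcement. The announcement is thus worthless to the outsider, although it supports higher offers and more resale. A familiar family of distributions contains both cases.

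**Corollary 1.** *Let $f(\theta)$ be proportional to $e^{a\theta}$. For every $c$ and $\omega$, part (i) of Theorem 3 applies if $a\le0$, and part (ii) applies if $a\ge0$.*

#### Uniform Values

Take two uniform bidders, $c=\omega=0$ and $1<v<3/2$. Then $\Psi(r)=2r-(1+v)/2$, so $r^*=2v/3$ and $k^*=0$. The distribution $\Lambda$ puts probability $3/4$ on $2v/3$, and

$$\Lambda([z,1])=\frac{27}{4}\left(1-\frac zv\right)^3\qquad\text{for }z\in(2v/3,1].$$

As $v\downarrow1$, revenue tends to $57/81$, which exceeds both benchmarks of Section 3.2.

## 5. Extensions: Adverse selection and the limits of cutoffs

Suppose first that the outsider's value depends on the winner's type. Let it be a nondecreasing, continuously differentiable function $v(\theta)$, with $\Delta(\theta):=v(\theta)-\theta>0$ on $[0,1]$. Replace $v-p$ by $\Delta(p)$ in $M$ and $M_n$, and set

$$h(r):=\Delta(r)f(r)\exp\left(-\int_0^r\frac{d\theta}{\Delta(\theta)}\right).$$

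The explicit profit-maximizing mechanisms carry over.

**Proposition 2.** *Let $\omega=0$, and suppose that (1) holds for some $\underline p<1$. Then Proposition 1 holds. Theorem 3(i) also holds if log-concavity is replaced by the following conditions:*

- *$f$ is continuously differentiable and $M'<0$ on $[\underline p,1]$;*
- *for some $p_n\in[\underline p,1)$, we have $M_n\ge1$ on $[0,p_n]$ and $M_n(p_n)=1$;*
- *$M_n'/M'$ is nonnegative and nondecreasing on $[p_n,1]$.*

For example, these conditions hold, and $\Psi$ is affine and increasing, for uniform values and $v(\theta)=a+b\theta$ with $b\in[0,1]$ and $1<a+b<1+1/n$.

We now return to a constant value $v$. Two assumptions behind Theorem 1 cannot be dropped.

**Proposition 3.** *Let $c=0$.*

*(i) Suppose the outsider appears only with probability $\lambda\in(0,1)$. With two uniform bidders and $\frac32-\frac{1-\lambda}{48}\le v<\frac32$, some mechanism attains the first-best surplus, but no cutoff mechanism does.*

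*(ii) Suppose the outsider always appears. There is a prior with four values for which, with one bidder, some mechanism earns strictly more revenue than every cutoff mechanism.*

## 6. Conclusion

When the winner of an auction resells to a buyer with a known, higher value, regularity makes the joint design of allocation and disclosure tractable. The seller needs to choose only a measure over prices. She charges the realized price and announces it, and the resale market matches it. This justifies the use of cutoff mechanisms in this market and identifies the optimal ones.

The conclusion can fail when the outsider's arrival is uncertain. Finding the optimal auction in that case, or when the outsider privately knows its value, remains open.

## Appendix A. Proofs

We use two published results about allocating one good among bidders with independent types.

**Fact 1** (Border, 1991; Che, Kim and Mierendorff, 2013). Nonnegative, nondecreasing functions $x_1,\dots,x_n$ are, almost everywhere, the interim winning probabilities of some allocation rule if and only if

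$$\sum_i\int_{y_i}^1x_if_i\,d\theta\le1-\prod_iF_i(y_i)\qquad\text{for all }(y_1,\dots,y_n)\in[0,1]^n.\tag{4}$$

If all the $x_i$ coincide and all the $F_i$ coincide, it suffices to check $y_1=\dots=y_n$. Condition (4) is necessary even without monotonicity.

**Fact 2** (Manelli and Vincent, 2010; Gershkov et al., 2013). Suppose an allocation rule has nondecreasing interim winning probabilities. Then there is a rule $q$ with the same interim probabilities almost everywhere such that $q_i(\theta_i,\theta_{-i})$ is nondecreasing in $\theta_i$ for every $\theta_{-i}$.

### Proof of Lemma 1

If type $z\ge\theta$ plays as type $\theta$, he earns

$$U(\theta)+K(\theta)(z-\theta)+\int_{[\theta,1]}(z-p)^+\mu(dp\mid\theta).\tag{5}$$

If $z<\theta$, he earns at least $U(\theta)+K(\theta)(z-\theta)$. By (IC), $K(\theta)\in[0,1]$ is therefore a subgradient of $U$ at $\theta$. Hence $K$ is nondecreasing and $U(\theta)=U(0)+\int_0^\theta K$.

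Define $\kappa([0,\theta]):=K(\theta+)$ for $\theta<1$. This gives the formula for $U$. At each continuity point $\theta\in(0,1)$ of $K$, we have $K(\theta)=\kappa([0,\theta))$ and, for $z\ge\theta$,

$$U(z)=U(\theta)+K(\theta)(z-\theta)+\int_{[\theta,1)}(z-p)^+\kappa(dp).$$

Comparing this with (5) gives (2). For $z<\theta$, both sides of (2) vanish. ∎

### Proof of Lemma 2

The bracket in (OB) equals

$$\begin{cases}(v-y)\mathbf 1\{y<\theta\le p\}-(p-y)\mathbf 1\{\theta\le p\}&\text{if }p>y,\\[2pt](y-p)\mathbf 1\{\theta\le p\}-(v-y)\mathbf 1\{p<\theta\le y\}&\text{if }p<y.\end{cases}\tag{6}$$

*(a)* Let $z=y+\varepsilon\le1$ with $\varepsilon>0$, and take $g(p)=(z-p)^+\mathbf 1\{p>y\}$. Applying (OB) and then (2),

$$\begin{aligned}\int_{(y,z)}(p-y)(z-p)\,B(dp)&\le(v-y)\int_y^1\int_{[\theta,1]}(z-p)^+\mu(dp\mid\theta)\,f(\theta)\,d\theta\\&\le(v-y)\int_{(y,z)}(F(p)-F(y))(z-p)\,\kappa(dp).\end{aligned}$$

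Let $\zeta\ge0$ be continuous with compact support in $(0,1)$, and take $\varepsilon$ small. Multiply by $\zeta(y)$ and integrate over $y$. With $s=p-y$, we obtain

$$\int\!\!\int_0^\varepsilon\zeta(p-s)\,s(\varepsilon-s)\,ds\,B(dp)\le\int\!\!\int_0^\varepsilon\zeta(p-s)(v-p+s)\big(F(p)-F(p-s)\big)(\varepsilon-s)\,ds\,\kappa(dp).$$

Divide by $\varepsilon^3/6$ and let $\varepsilon\to0$. Since $\zeta$ and $f$ are uniformly continuous, the inner integrals converge uniformly to $\zeta(p)$ and $\zeta(p)(v-p)f(p)$. This proves (a) on $(0,1)$. Also $B(\{0\})=0$, because only type $0$ accepts an offer of $0$.

*(b)* Take $g(p)=\mathbf 1\{p<y\}$. Applying (OB) and then (2),

$$(v-y)\int_0^yKf\,d\theta\le\int(y-p)^+B(dp)\le\int(y-p)^+F(p)\,\kappa(dp).$$

The left side equals $(v-y)\int_{[0,y)}(F(y)-F(p))\,\kappa(dp)$. Rearranging gives

$$\int_{[0,y)}[\pi(y)-\pi(p)]\,\kappa(dp)\le0.$$

At $y=\underline p$ the integrand is strictly positive, so $\kappa([0,\underline p))=0$. Part (a) gives the same conclusion for $B$.

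*(c)* Taking $g(p)=\mathbf 1\{p>y\}$ gives $\int(p-y)^+B(dp)\le(v-y)\int_y^1(x-K)f\,d\theta$. By Lemma 1, $\int_y^1Kf\,d\theta=\int[1-F(\max\{p,y\})]\,\kappa(dp)$. ∎

### Proof of Lemma 3

We first record an identity:

$$C_r(y)=(v-y)\big[1-F(\max\{r,y\})\big]+(r-y)^+(v-r)f(r).\tag{7}$$

Both sides vanish at $y=1$ and have derivative $-M(\max\{r,y\})$ in $y$. For $y\le r$, it reads $C_r(y)=(v-y)M(r)-h(r)$.

By (1), $\pi$ is concave on $[\underline p,1]$. The number $h(r)=\pi(r)+(v-r)\pi'(r)$ is the height at $v>1$ of the tangent to $\pi$ at $r$. So $h$ is nonincreasing on $[\underline p,1]$, which gives the stated properties of $m_r$. Also $h(\underline p)=\pi(\underline p)$.

After the announcement $r$, the outsider's belief has density proportional to $m_rf$. Let $G_r(y):=\int_0^ym_rf\,d\theta$. On $[\underline p,r]$ we have $m_r(\theta)f(\theta)=h(r)/(v-\theta)^2$. Integrating,

$$(v-y)G_r(y)=\begin{cases}h(r)\,\pi(y)/\pi(\underline p)&\text{if }y\le\underline p,\\h(r)&\text{if }\underline p\le y\le r,\\\pi(y)+(v-y)\pi'(r)&\text{if }y\ge r.\end{cases}\tag{8}$$

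The first line is at most $h(r)$ because $\underline p$ maximizes $\pi$. The last line is at most $h(r)$ by concavity. Hence $r$ is an optimal offer.

By (8), $G_r(1)=M(r)$, and $(v-y)(G_r(1)-G_r(y))=C_r(y)$ for $y\ge\underline p$. Finally, $\int(\theta-r)^+m_rf\,d\theta=S(r)$. Integrating against $\alpha$ gives the remaining claims. ∎

### Proof of Lemma 4

By Lemma 1, for almost every $\theta$,

$$t(\theta)=\int_{[0,\theta)}p\,\kappa(dp)+\int_{[\theta,1]}p\,\mu(dp\mid\theta)-U(0).$$

Define $\beta(dp):=B(dp)/[(v-p)f(p)]$ on $[\underline p,1]$, and $\ell:=\kappa-\beta$ on $[\underline p,1)$. By Lemma 2(a), $\ell\ge0$. Using Lemma 2(b) and the fact that $1-F$ and $S$ vanish at $1$, we can write the equilibrium quantities as

$$\begin{aligned}\text{winning probability}&=\textstyle\int M\,d\beta+\int(1-F)\,d\ell,\\\text{revenue}&=\textstyle\int pM\,d\beta+\int p(1-F)\,d\ell-U(0),\\\text{bidder's payoff}&=\textstyle\int S\,d\beta+\int S\,d\ell+U(0),\\\text{outsider's payoff}&=\textstyle\int h\,d\beta.\end{aligned}$$

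By (7), the left side of Lemma 2(c) equals $\int C_p(y)\,\beta(dp)+\int E_p(y)\,\ell(dp)$, where

$$E_p(y):=(v-y)\big[1-F(\max\{p,y\})\big]=\int_y^1\big[(1-F(p))\mathbf 1\{t<p\}+M(t)\mathbf 1\{t\ge p\}\big]\,dt.\tag{9}$$

We now move $\ell$ to higher prices. For $p\in[\underline p,1)$, let

$$\rho(p):=\max\{r\in[p,1]:M(r)\ge1-F(p)\},\qquad a(p):=\frac{1-F(p)}{M(\rho(p))}.$$

Then $a(p)\le1$, with equality if $\rho(p)<1$. Let $\alpha$ be the sum of $\beta$ and the image of $a(p)\ell(dp)$ under $\rho$. Writing $\rho=\rho(p)$ and $a=a(p)$, we have four comparisons.

1. $aM(\rho)=1-F(p)$, so the winning probability is unchanged.
2. $a\rho M(\rho)\ge p(1-F(p))$ and $U(0)\ge0$, so revenue weakly rises.
3. $aS(\rho)=S(\rho)\ge S(p)-(\rho-p)(1-F(p))$, so revenue plus the bidder's payoff weakly rises.
4. $aM(\max\{\rho,t\})$ equals $1-F(p)$ for $t<p$. By (1), it is at most $M(t)$ for $t\ge p$. So $aC_\rho(y)\le E_p(y)$.

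The fourth comparison and Lemma 2(c) give the required bound on $\int C_r(y)\,\alpha(dr)$. Since $\alpha\ge\beta$, the outsider's payoff also weakly rises. ∎

### Proof of Theorem 1

*Step 1: Feasibility.* For each bidder, take $\alpha_i$ from Lemma 4 and set $\hat x_i(\theta):=\int m_{i,r}(\theta)\,\alpha_i(dr)$. This function is continuous, nondecreasing, and constant on $[0,\underline p_i]$. By Lemmas 3 and 4,

$$\int_y^1\hat x_if_i\,d\theta\le\int_y^1x_if_i\,d\theta\qquad\text{for }y\in\{0\}\cup[\underline p_i,1].$$

Thus $(\hat x_i)$ satisfies (4) whenever each $y_i$ lies in $\{0\}\cup[\underline p_i,1]$. For $y_i\in[0,\underline p_i]$, both sides of (4) are affine in $F_i(y_i)$. Interpolating one coordinate at a time gives (4) everywhere. Facts 1 and 2 then provide a rule $q$, nondecreasing in each bidder's own report, with interim probabilities $\hat x_i$.

*Step 2: Cutoffs.* Choose the winner according to $q$. Draw $\xi_i$ uniformly from $[0,q_i]$ if $i$ wins, and from $(q_i,1]$ otherwise. At every report profile, $\xi_i$ is then uniform on $[0,1]$, and $i$ wins exactly when $\xi_i\le q_i$. Define

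$$k_i:=\inf\{t\in[0,1]:q_i(t,\theta_{-i})\ge\xi_i\},$$

with $k_i=1$ if the set is empty. The distribution of $k_i$ does not depend on $i$'s report. He wins above $k_i$ and loses below it. Since $\hat x_i$ is continuous, $\Pr(k_i\le t)=\hat x_i(t)$ for all $t<1$.

*Step 3: Prices.* View $m_{i,r}$ as the distribution function of a cutoff in $[0,r]$. The measure $\alpha_i(dr)\,dm_{i,r}(k)$ is concentrated on $\{k\le r\}$, and its $k$-marginal has distribution function $\hat x_i$. Draw bidder $i$'s price from the conditional distribution of $r$ given $k=k_i$ under this measure, using the price $1$ if $k_i=1$.

Each type $\theta\in(0,1)$ now wins at a price in $dr$ with probability $m_{i,r}(\theta)\alpha_i(dr)$. By Lemma 3, this is an announced-price mechanism. By Lemma 4, it preserves winning probabilities, and hence expected cost, and it weakly raises revenue and total surplus.

*Step 4: Rebates.* If a bidder's ex ante payoff has fallen, rebate the difference. Revenue from him, net of the rebate, is still at least its original level, because the sum of that revenue and his payoff has not fallen. ∎

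### Proof of Theorem 2

Note that $\int_y^1M_n=(v-y)(1-F(y)^n)$. Given an equilibrium, let $\alpha=\sum_i\alpha_i$, with $\alpha_i$ from Lemma 4. By (4), $\alpha$ is feasible in (P), and $\int\Phi\,d\alpha$ is at least the seller's payoff.

Conversely, let $\alpha$ be feasible and set $\alpha_i=\alpha/n$. By Lemma 3, the common function $\hat x$ satisfies $n\int_y^1\hat xf\le1-F(y)^n$ at $y=0$ and for $y\ge\underline p$. In between, the left side is affine in $F(y)$ and the right side is concave, so the inequality holds there too. Facts 1 and 2, with Steps 2 and 3 above, give an announced-price mechanism with payoff $\int\Phi\,d\alpha$.

Feasible measures have mass at most $1/M(1)$, and all integrands in (P) are continuous. The feasible set is therefore weakly compact and convex, so the maximum is attained at an extreme point $\alpha$.

Suppose $\alpha$ has four support points in an open interval on which the last constraint is slack. Choose disjoint neighborhoods of these points inside a compact subinterval $I$. There is a nonzero function $\chi$, constant on each neighborhood and zero elsewhere, with

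$$\int\chi\,d\alpha=\int\chi M\,d\alpha=\int\chi h\,d\alpha=0.$$

By (7), $\int\chi(r)C_r(y)\,\alpha(dr)=0$ for $y\notin I$. On $I$, the slack is bounded away from zero. Hence $(1\pm\varepsilon\chi)\alpha$ are both feasible for small $\varepsilon$, which contradicts extremality. ∎

### Proof of Proposition 1

Divide the last constraint of (P) by $1-y$ and let $y\uparrow1$. Since $M_n(1)=nM(1)$, this gives, for any $n$,

$$\alpha([\underline p,1])\le n.\tag{10}$$

Also $\Phi(1)>0$. For $n=1$, the value of (P) is therefore at most $\max\Phi$. The posted price of Section 3.1 attains this bound. ∎

### Proof of Theorem 3

*Step 1: The objects are well defined.* Log-concavity of $f$ implies that of $F$. So $f/F$ is nonincreasing and $f'/f\le f/F$. On $[\underline p,1]$ we have $(v-\theta)f/F\le1$, and hence

$$M'=-f\cdot\big[2-(v-\theta)f'/f\big]\le-f<0.$$

Let $D:=(v-\theta)f/|M'|$. Then $0<D\le v-\theta$. Moreover, $D$ is decreasing, because $1/D=2/(v-\theta)-f'/f$. With $X:=F^{n-1}$, differentiation gives

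$$\frac{h'}{h}=-\frac1D,\qquad K^*:=\frac{M_n'}{nM'}=X-X'D=X\Big[1-(n-1)\frac fFD\Big].\tag{11}$$

On $[p_n,1]$ we have $(v-\theta)f/F\le1/n$, so the last bracket is positive and increasing. Thus $K^*$ is positive and increasing there, and $K^*(1)<1$. It follows that $\alpha^*$ is a measure with an atom at $1$.

*Step 2: A change of variables.* Given $\alpha$, let $A(t):=\alpha([\underline p,t])$. Define a measure on $[\underline p,1]$ by

$$\nu(dt):=A(t)|M'(t)|\,dt+A(1)M(1)\,\delta_1(dt).$$

Fubini's theorem gives $\nu([t,1])=\int M(\max\{r,t\})\,\alpha(dr)$. The constraints of (P) therefore become

$$\nu([\underline p,1])\le1,\qquad\int(t-y)^+\nu(dt)\le\int_y^1M_n\quad\text{for all }y\in[\underline p,1].\tag{12}$$

By (10), they imply $\nu(\{1\})\le M_n(1)$. Since $\Phi(r)=\Phi(1)+\int_r^1\Psi|M'|$, the objective is

$$\int_{[\underline p,1)}\Psi\,d\nu+\Psi_1\,\nu(\{1\}),\qquad\text{where }\ \Psi_1:=\frac{\Phi(1)}{M(1)}>\max\{\Psi(1),0\}.\tag{13}$$

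*Step 3: The upper bound in part (i).* Let $\gamma(t):=\max\{\Psi(\max\{t,r^*\}),0\}$. This function is continuous, convex and nondecreasing. It is at least $\Psi$, is constant below $r^*$, and equals $\Psi$ on $[r^*,1)$. Hence

$$\gamma(t)=\gamma(r^*)+\int(t-y)^+\tau(dy)$$

for a nonnegative measure $\tau$ on $[r^*,1)$. By (12) and (13), every feasible measure has value at most

$$\gamma(r^*)+\int\left(\int_y^1M_n\right)\tau(dy)+(\Psi_1-\gamma(1))\,M_n(1).\tag{14}$$

The measure $\nu^*$ associated with $\alpha^*$ is supported on $[r^*,1]$ and satisfies $\nu^*([t,1])=M_n(t)$ there. If $\gamma(r^*)>0$, then $r^*=p_n$ and $\nu^*$ has mass $1$. It follows that $\int\Phi\,d\alpha^*$ equals (14).

*Step 4: The auction attains the bound.* Let $L(z):=\frac1n\int_{[z,1]}h\,d\alpha^*$. By (11), $d[h(X-K^*)]=-h\,dK^*$. Accounting for the atoms of $\alpha^*$ at $1$ and $r^*$ gives

$$L(z)=\begin{cases}h(r^*)X(r^*)&\text{if }z\le r^*,\\h(z)X'(z)D(z)&\text{if }z>r^*.\end{cases}$$

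A bidder's cutoff $z$ is the larger of $k^*$ and the highest rival value. Its distribution function is $X(z)\mathbf 1\{z\ge k^*\}$. Given $z$, his price has distribution $\mathbf 1\{r\ge z\}\,h(r)\alpha^*(dr)/(nL(z))$.

Integrate over $z\le\min\{\theta,r\}$, using $X'/L=(1/h)'$ above $r^*$. Type $\theta$ then wins at a price in $dr$ with probability $\tilde m_r(\theta)\alpha^*(dr)/n$, where

$$\tilde m_r(\theta)=\begin{cases}\dfrac{h(r)X(\theta)}{h(r^*)X(r^*)}\,\mathbf 1\{\theta\ge k^*\}&\text{if }\theta\le r^*,\\[8pt]h(r)/h(\min\{\theta,r\})&\text{if }\theta\ge r^*.\end{cases}\tag{15}$$

After the announcement $r$, an offer $y$ earns the outsider a payoff proportional to $(v-y)\int_0^y\tilde m_rf$. This is zero for $y\le k^*$. Above $k^*$, its derivative is the continuous function

$$d_r(y):=(v-y)\tilde m_r(y)f(y)-\int_0^y\tilde m_rf\,d\theta.$$

We sign it on three intervals.

- On $(k^*,r^*]$, $d_r(y)$ is a positive multiple of $M_n(y)-M_n(r^*)\ge0$, by the definition of $k^*$. In particular, $d_r(r^*)=0$.
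- On $[r^*,r]$, $d_r$ stays at zero, because (11) implies $[(v-y)f/h]'=f/h$.
- On $[r,1]$, it follows that $d_r(y)=M(y)-M(r)\le0$.

Hence offering $r$ is optimal, and the auction is an announced-price mechanism. Since $d_r(r)=0$ and $\tilde m_r=1$ above $r$, the weight on resellers is $(v-r)f(r)$ and the total weight is $M(r)$. The payoffs summed over bidders are therefore those in (3) for $\alpha^*$, and the seller obtains (14).

*Step 5: Part (ii).* Take a solution $\alpha$, and let $\sigma(dt)=|M'(t)|\,dt$ on $[\underline p,1)$. If $A=0$ on this interval, we are done. Otherwise, because $A$ is nondecreasing, the normalized measure $A\sigma$ has a mean that is below $1$ and at least that of the normalized $\sigma$. By continuity, there are $r<1$ and $b>0$ such that $\tilde A:=b\,\mathbf 1\{t\ge r\}$ satisfies

$$\int(\tilde A-A)\,d\sigma=\int t\,(\tilde A-A)\,d\sigma=0.$$

We must have $b\le A(1-)$, since otherwise $\int(t-r)(\tilde A-A)\,d\sigma>0$. So $\tilde\alpha:=b\,\delta_r+(A(1)-b)\,\delta_1$ is a nonnegative measure. It generates the same total mass of $\nu$, and the same atom at $1$, as $\alpha$ does.

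For some $s\in[r,1]$, the difference $\tilde A-A$ is nonnegative on $(r,s)$ and nonpositive outside $[r,s]$. If $s=r$, it vanishes almost everywhere. Otherwise, let $\varphi$ be continuous and concave, and let $l$ be the affine function that agrees with $\varphi$ at $r$ and $s$. Then

$$\int\varphi\,(\tilde A-A)\,d\sigma=\int(\varphi-l)(\tilde A-A)\,d\sigma\ge0.$$

Taking $\varphi(t)=-(t-y)^+$ shows that $\tilde\alpha$ satisfies (12). Taking $\varphi=\Psi$ shows that it is optimal. Theorem 2 implements it. ∎

### Proof of Corollary 1

Write $u=v-r$ and $s=1-r=u-(v-1)$. Then

$$\Psi=r-c+\omega u-\frac{N(u)}{2-au},\qquad N(u):=u+(1-\omega)\frac{e^{as}-1}{a},$$

where the last fraction is read as $s$ when $a=0$. The denominator $2-au=|M'|/f$ is positive for $r\in[\underline p,1]$.

If $a\ge0$, both $N$ and $1/(2-au)$ are positive, nondecreasing and convex in $u$. Their product is convex, so $\Psi$ is concave.

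If $a\le0$, the derivative of $N/(2-au)$ is $Q/(2-au)^2$, where

$$Q=2+(1-\omega)\big[e^{as}(3-au)-1\big]>0,\qquad Q'=(2-au)N''\le0.$$

Thus $N/(2-au)$ is increasing and concave in $u$, and $\Psi$ is increasing and convex in $r$. ∎

### Proof of Proposition 2

Set $\pi(y):=\int_0^y(v(\theta)-y)f\,d\theta$, so that $M=1+\pi'$ as before. Lemma 1 is unchanged. In (6), $v-y$ becomes $v(\theta)-y$.

*The upper bound.* In the proof of Lemma 2(a), only types $\theta\le y+\varepsilon$ matter, so this factor is at most $v(y+\varepsilon)-y$. The same limit gives $B\le\Delta f\kappa$ on $[0,1)$. The proof of part (b) ends with the same inequality in $\pi$. Part (c) becomes

$$\int E_p(y)\,\kappa(dp)+\int(p-y)^+B(dp)\le\int_y^1(v(\theta)-y)\,xf\,d\theta,\qquad E_p(y):=\int_{\max\{p,y\}}^1(v(\theta)-y)f\,d\theta.$$

Differentiating in $y$ shows that $E_p$ still equals the integral in (9), and that $C_r(y)=E_r(y)+(r-y)^+\Delta(r)f(r)$. The proof of Lemma 4, with $\beta=B/(\Delta f)$, therefore yields measures $\alpha_i$ with the same winning probabilities and weakly higher revenue. They satisfy

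$$\sum_i\int C_r(y)\,\alpha_i(dr)\le\sum_i\int_y^1(v(\theta)-y)\,x_if\,d\theta\le\int_y^1(v(\theta)-y)\,dF^n(\theta)=\int_y^1M_n.$$

The second inequality holds because $(v(\theta)-y)\mathbf 1\{\theta>y\}$ is nonnegative and nondecreasing. So the value of (P) bounds profit. The bounds $\max\Phi$ and (14) follow as before.

*Attainment.* If winners have density $mf$, the outsider's payoff from an offer $y$ has derivative $\Delta(y)m(y)f(y)-\int_0^ymf$. For the posted price, this again equals $M(y)-M(r)$ above the cutoff.

For the auction, (11) holds with $D=\Delta f/|M'|$, so (15) is unchanged. The definition of $h$ gives $(\Delta f/h)'=f/h$. The three statements about $d_r$ in Step 4 thus hold with $\Delta(y)$ in place of $v-y$. Matching the price is optimal, and profit is $\int\Phi\,d\alpha^*$. ∎

### Proof of Proposition 3

*(i)* The first best requires that the higher value wins and that the winner resells whenever the outsider appears. Let $\mu$ describe the offers that are made if it appears. The first best then requires $\mu([0,\theta)\mid\theta)=0$ for almost every $\theta$. In a cutoff mechanism, monotonicity of $\mu(A\mid\cdot)$ forces the offer to be $1$ almost surely. By (OB), $y=1$ must then maximize $(v-y)y^2$, which requires $v\ge3/2$.

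Now consider the following mechanism. The higher report wins. A winner who reports $\theta<1/2$ generates a signal $p\in[\theta,1/2]$ with density $1-\lambda$. In all remaining cases the signal is $1$. The outsider is asked to offer the signal. Payments are set so that $U(\theta)=(1-\lambda)\theta^2/2$.

Type $z$ who reports $\theta$ earns

$$U(\theta)+(1-\lambda)\theta(z-\theta)+\lambda\int(z-p)^+\mu(dp\mid\theta).$$

The last term is at most $(1-\lambda)(z-\theta)^2/2$, so the total is at most $U(z)$.

After a signal $p\le1/2$, the outsider's belief has density proportional to $\theta$ on $[0,p]$. Offering $p$ is optimal, since $(v-y)y^2$ increases on $[0,1/2]$.

After the signal $1$, the density is proportional to the increasing function $j(\theta)=\theta[1-(1-\lambda)(1/2-\theta)^+]$. The outsider's payoff has derivative $(v-y)j(y)-\int_0^yj$. For $y\le1/2$, this is at least $(v-2y)j(y)\ge0$. On $[1/2,1]$, it equals

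$$vy-\tfrac32y^2+\tfrac{1-\lambda}{48},$$

which is concave and nonnegative at both endpoints. So offering $1$ is optimal, and the first best is attained.

*(ii)* We multiply all values by ten. The bidder's value is $5$, $7$, $9$ or $10$, with probabilities $(95,9,22,18)/144$, and $v=13$. Every optimal offer is one of these four values.

In a cutoff mechanism, $\mu(\{p\}\mid\theta)=\sum_{k\le\theta}a(k,p)$, where $k$ ranges over the four values, $a\ge0$ and $\sum a\le1$. Participation and the adjacent downward incentive constraints give $U(\theta)\ge\sum a(k,p)(\theta-\max\{k,p\})^+$. Hence revenue is at most $\sum a(k,p)R(k,p)$, where $R(k,p):=\max\{k,p\}\Pr(\theta\ge k)$.

Let $\Pi(k,p):=(13-p)\Pr(k\le\theta\le p)$. For $p=5,7,9,10$, take the deviations $y_p=5,5,5,9$ and the weights $w_p=0,\frac94,\frac94,10$. The table lists $144\{R(k,p)+w_p[\Pi(k,p)-\Pi(k,y_p)]\}$.

| | $k=5$ | $k=7$ | $k=9$ | $k=10$ |
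|---|---|---|---|---|
| $p=5$ | 720 | 343 | 360 | 180 |
| $p=7$ | 702 | 464.5 | 360 | 180 |
| $p=9$ | 720 | 720 | 558 | 180 |
| $p=10$ | 720 | 720 | 720 | 720 |

By (OB), $\sum_ka(k,p)[\Pi(k,p)-\Pi(k,y_p)]\ge0$ for each $p$. So every cutoff mechanism earns at most $720/144=5$.

Now consider the mechanism below. Its entries, multiplied by $400$, are the probabilities of winning with each signal and the expected payments.

| Report | Signal 5 | Signal 9 | Signal 10 | Payment |
|---|---|---|---|---|
| 5 | 10 | 97 | 25 | 1173 |
| 7 | 10 | 340 | 50 | 3610 |
| 9 or 10 | 30 | 280 | 90 | 3610 |

Suppose the outsider offers the signal. In the same units, the three rows give type $5$ the payoffs $(0,0,-40)$, type $7$ the payoffs $(20,20,20)$, type $9$ the payoffs $(40,40,80)$, and type $10$ the payoffs $(147,390,390)$. So (IC) holds.

The outsider's payoffs from the offers $5,7,9,10$ are proportional to

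- $(760,624,680,672)$ after signal $5$;
- $(73720,73650,73740,70425)$ after signal $9$;
- $(19000,16950,19220,19275)$ after signal $10$.

Offering the signal is therefore optimal. Revenue is $(95\cdot1173+49\cdot3610)/57600=288325/57600>5$. ∎
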